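\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\cross}{\operatorname{cr}}
\newcommand{\area}{\operatorname{area}}

\title{Exact topological entropy of braids in quasi-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A method is given for computing exactly the topological entropy of any braid on
the torus, and more generally of any mapping class of an orientable surface.
For a word of length $L$ on $n$ strands it takes $\poly(n)\,L\log^3L$ bit
operations. The best previous bound for pseudo-Anosov braids is quadratic in
$L$, and the present method also accepts reducible braids without having to
reduce them. We prove that the crossing numbers of an iterated lamination obey
a linear recurrence of order $O(n)$, except across $O(n^2)$ exceptional times.
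These times can occur arbitrarily late, but they are so few that a majority vote
recovers the entropy from the first $O(n^3)$ crossing numbers. For a
pseudo-Anosov braid the invariant foliations are found at the same cost.
\end{abstract}

\section{Introduction}

The topological entropy of a braid of periodic orbits bounds from below the
entropy of any two-dimensional flow containing those orbits~\cite{Boyland}.
This has made it a standard diagnostic of stirring~\cite{BAS,Thiffeault}. The
braids that come from particle trajectories have many strands and very long
words, so it matters how the cost of finding the entropy depends on both the
number of strands $n$ and the word length $L$.

The Bestvina--Handel algorithm~\cite{BH} is exact, but is not known to run in
polynomial time. Moussafir~\cite{Moussafir} estimated the entropy of a planar
braid by iterating it on a lamination, and Finn and Thiffeault~\cite{FT} did the
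same on the torus by counting crossings with a triangulation. They observed
exponential convergence, and noted that the exact value can be read off once the
update rules settle into a linear pattern (see also~\cite{HY}). They gave no
bound on the number of iterations needed, and the rate of convergence can in
fact be exponentially close to one as a function of $L$~\cite{BSslow}. The
closest result to ours is due to Margalit, Strenner, Taylor and
Yurtta\c{s}~\cite{MSTY}. They show that for a \emph{pseudo-Anosov} class a
suitable linear region is reached after $O(n^2)$ iterations, and so compute the
stretch factor and foliations in $\poly(n)\,L^2$ bit operations. The
Nielsen--Thurston type can be decided in time polynomial in $n$ and
$L$~\cite{Baroni}. On a fixed surface the reducing curves can be found in
polynomial time by an algorithm of Bell and Webb~\cite{BW}, who also report an
independent one by Margalit, Strenner and Yurtta\c{s}. Recently Bell and
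Schleimer~\cite{BSword}, building on work of Dynnikov~\cite{Dynnikov}, computed
intersection numbers in quasi-linear time and used them to solve the word
problem. In this paper we show that a number of intersection numbers independent
of $L$ determines the entropy of \emph{every} braid.

Our setting is an orientable surface $S$ of genus $g$ with $n$ punctures, where
$3g-3+n\ge2$. We put $N=2g-2+n$, so that $N=n$ on the torus. A torus braid is a
word in the interchanges $\sigma_i$, the vertical and horizontal tours $\rho_i$
and $\tau_i$, and their inverses, as in~\cite{FT}. It defines a mapping class
$f$ of the punctured torus. Mapping classes preserve orientation and may permute
the punctures. We write the entropy of $f$ as $\log\lambda$.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that takes any torus braid word of length
$L\ge2$ on $n\ge2$ strands and returns a monic integer polynomial, of degree at
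most $42n+1$, whose largest real root is $\lambda$. It uses
$\poly(n)\,L\log^3L$ bit operations. If the braid is pseudo-Anosov, exact
coordinates for its invariant foliations can be computed within the same bound.

The same holds for mapping classes of any surface $S$ as above, with $N$ in
place of $n$ and generators as described in Section~\ref{sec:entropy}.
\end{theorem}

The word has to be read, so the dependence on $L$ is optimal up to logarithmic
factors. Apart from the cases governed by $2\times2$ matrices, we know of no
earlier subquadratic algorithm, even for pseudo-Anosov braids with $n$ fixed.
Nor do we know of an earlier bound for arbitrary braids that is polynomial in
both $n$ and $L$.

Section~\ref{sec:encoding} splits a crossing number into contributions from the
Nielsen--Thurston pieces of $f$ and from the twisting between them.
Section~\ref{sec:evolution} contains the main work, which is to find how each
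contribution evolves under iteration. Section~\ref{sec:examples} illustrates the
result on two simple braids. In Section~\ref{sec:entropy} we extract the entropy
and prove Theorem~\ref{thm:main}, and Section~\ref{sec:discussion} discusses
what remains to be done.

\section{Encoding of crossings by pieces and twists}
\label{sec:encoding}

A \emph{system} is a finite union of disjoint, pairwise non-isotopic, essential
simple closed curves and arcs, the arcs ending at punctures. Pants
decompositions and triangulations are examples. We write $i(\alpha,\beta)$ for
the minimal number of interior crossings. In the universal cover, this is the
number of orbits of pairs of lifts that are \emph{linked}, meaning that their
four ends are distinct and alternate on the circle at infinity. The structures
in this section are used only in proofs, and are never computed.

\subsection{Pieces and periods}

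We recall the Nielsen--Thurston normal form~\cite{BLM,FM,FLP}. Cut $S$ along the
canonical reduction system $C$ of $f$, which may be empty, and regard the two
sides of each curve of $C$ as new punctures. The components are \emph{pieces},
and the union of an $f$-orbit of pieces is a \emph{cycle}. On $S\setminus C$ the
class $f$ has a representative $\varphi$ that is of one of two kinds on each
cycle $Y$.
\begin{enumerate}
\item \emph{Periodic}: $\varphi$ has finite order on $Y$.
\item \emph{Pseudo-Anosov}: $Y$ has a singular flat structure in which $\varphi$
has derivative $\pm\operatorname{diag}(\lambda_Y,\lambda_Y^{-1})$, where
$\lambda_Y>1$. (Transport the flat structure of a first return map around the
cycle, sharing the stretching equally.)
\end{enumerate}
Then $\lambda$ is the largest $\lambda_Y$, or $1$ if there is none. If both
sides of a curve $c\in C$ lie in periodic pieces, a power of $f$ that is trivial
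on those pieces twists non-trivially about $c$.

Let $\Sigma$ consist of the punctures of all pieces and the singularities of the
flat structures. At a point of $\Sigma$ in a pseudo-Anosov piece, the horizontal
and vertical prongs divide the directions into \emph{quadrants}. The
\emph{period} $m(p)$ of $p\in\Sigma$ is the least $m\ge1$ such that $\varphi^m$
is the identity on the piece containing $p$ (periodic case), or fixes $p$ and
all its quadrants (pseudo-Anosov case). Put $N_Y=-\chi(Y)$, so that
$\sum N_Y=N$.

\begin{lemma}\label{lem:periods}
A pseudo-Anosov cycle $Y$ has at most $6N_Y$ horizontal prongs, and
$-\chi(Y\setminus\Sigma)\le3N_Y$. The sum of $m(p)$ over the $\varphi$-orbits in
$\Sigma$ is at most $6N$.
\end{lemma}

\begin{proof}
Let $\nu_p$ count the horizontal prongs at $p$. The Euler--Poincar\'e formula
reads $\sum(\nu_p-2)+\sum\nu_p=2N_Y$, the first sum being over interior
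singularities, where $\nu_p\ge3$, and the second over punctures. This gives the
first two bounds. As $m(p)$ is the length of the orbit of a horizontal prong at
$p$, the cycle contributes at most $6N_Y$ to the sum of periods.

Now let $\varphi$ have order $m$ on $Y$, with $j\ge1$ orbits of punctures. The
quotient is an orientable hyperbolic orbifold with $j$ punctures and Euler
characteristic $-N_Y/m$. Hence $N_Y/m$ is at least $1/6$, $1/2$ or $j-2$
according as $j=1$, $j=2$ or $j\ge3$. In every case $jm\le6N_Y$.
\end{proof}

\subsection{Twists}

Let $\alpha$ be a system of closed curves and $\beta$ any system, neither having
a component in $C$. Make them and $C$ geodesic in a hyperbolic metric. Cutting
along $C$ gives collections $\alpha_*$ and $\beta_*$ of curves and arcs in the
pieces, in which we keep parallel arcs as separate members. Coarse estimates of
intersection numbers by subsurface and twisting terms are well known (see, for
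example,~\cite{Watanabe}). We need an exact formula.

The lifts of $C$, called \emph{walls}, cut the hyperbolic plane into
\emph{chambers}. The \emph{gates} of a chamber are its boundary walls and its
cusps. They correspond, in cyclic order, to the cusps of the universal cover of
the piece. Fix an oriented wall $\tilde c$ over $c\in C$, and let $T$ be the
generator of its stabilizer that translates forwards. Let $W_+$ and $W_-$ be the
sets of gates other than $\tilde c$ of the chambers to its left and right, both
ordered in the direction of $\tilde c$. For two gates on the same side put
\[
d(w,w')=
\begin{cases}
j & \text{if } w=T^jw',\\
j+\frac12 & \text{if } T^jw'<w<T^{j+1}w'.
\end{cases}
\]
This function is antisymmetric and non-decreasing in $w$, and
$d(Tw,w')=d(w,w')+1$.

A \emph{strand pair} on $c$ is a point of $\alpha\cap c$ together with a point
of $\beta\cap c$. Choose corresponding lifts $\tilde\alpha$ and $\tilde\beta$
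crossing $\tilde c$. They leave the two adjacent chambers by gates $w_\pm$ and
$w'_\pm$ respectively. Set
\[
d_\pm=d(w_\pm,w'_\pm),\qquad t=d_+-d_-.
\]
The \emph{twist} $t$ depends neither on the lifts nor on the orientation of $c$.
A \emph{parallel pair} is an arc of $\alpha_*$ together with an isotopic arc of
$\beta_*$. It has a strand pair, and so a twist, at each end.

\begin{lemma}\label{lem:split}
Suppose no strand pair has $d_+=d_-\in\ZZ$. Then
\begin{equation}\label{eq:split}
i(\alpha,\beta)=i(\alpha_*,\beta_*)+\sum_{\text{strand pairs}}|t|\;-\;\Omega,
\end{equation}
where $\Omega$ counts the parallel pairs whose two twists have opposite signs.
\end{lemma}

\begin{proof}
Sort the pairs of lifts by the walls that both cross. These common walls are
consecutive, and there are at most two, since the middle one of three would have
$d_+=d_-=0$.

Lifts with no common wall are linked exactly when they pass through a common
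chamber and are linked in it. They contribute $i(\alpha_*,\beta_*)$.

A strand pair accounts for the pairs of lifts $(T^j\tilde\alpha,\tilde\beta)$,
$j\in\ZZ$. Such a pair is linked, with $\tilde c$ as its only common wall,
exactly when $(d_++j)(d_-+j)<0$. The number of these $j$ is $|t|$, less
$\frac12$ for each of $d_+$ and $d_-$ that is an integer. Now $d_\pm$ is an
integer exactly when the two arcs leaving on that side form a parallel pair.
Every parallel pair has two ends, so the deductions total one for each parallel
pair.

Orbits of pairs of lifts with two common walls correspond to parallel pairs.
Draw the two walls side by side, oriented upwards. The twist on the left wall is
positive when $\tilde\alpha$ is above $\tilde\beta$ at the far left. The twist
on the right wall is positive when $\tilde\alpha$ is below $\tilde\beta$ at the
far right. So the lifts are linked exactly when the twists have the same sign,
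and this cancels the deduction for that pair.
\end{proof}

\subsection{Saddle connections}

The metric completion of the universal cover of a pseudo-Anosov piece is a
CAT(0) space, whose added points correspond to the gates~\cite[\S2]{MT}. The
directions at a point over $\Sigma$ are ordered linearly at an added point and
cyclically otherwise. Each essential curve or arc has a flat geodesic
representative that is a chain of \emph{saddle connections}, that is, straight
segments meeting $\Sigma$ exactly at their ends~\cite{DLR,MT}. For the core of a
flat cylinder we fix one of the two boundaries. No saddle connection is
horizontal or vertical. Let $\mu(s)$ and $\mu'(s')$ be the number of times that
$\alpha_*$ and $\beta_*$ run over the saddle connections $s$ and $s'$, and let
$\cross(s,s')$ count transverse interior crossings.

\begin{lemma}\label{lem:flat}
Let $Y$ be a pseudo-Anosov cycle.
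\begin{enumerate}
\item[(a)] The saddle connections of one system do not cross each other, and at
most $9N_Y$ of them are distinct.
\item[(b)] If no saddle connection of $\alpha_*$ is parallel to one of
$\beta_*$, the part of $i(\alpha_*,\beta_*)$ in $Y$ is
\begin{equation}\label{eq:flat}
\sum_{s,s'}\mu(s)\mu'(s')\cross(s,s')+\sum_{p}c_p .
\end{equation}
Here $p$ runs over the points of $\Sigma$ belonging to $Y$, and $c_p$ counts the
linked pairs of lifts meeting at a fixed lift $\tilde p$, modulo its stabilizer.
Whether a pair meeting at $\tilde p$ is linked depends only on the order of its
directions there.
\item[(c)] Geodesics that leave an added point in different directions, and end
at other added points, reach gates that are ordered as those directions are.
\end{enumerate}
\end{lemma}

\begin{proof}
Two geodesics in a CAT(0) space meet in a convex set. If they share no segment,
they therefore meet in at most one point. Push each of them off the added points
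through which it passes, along small circular arcs, using different radii for
the two. This gives embedded lines in the universal cover with the same ends as
before, which can meet only near that one point. Lines with distinct ends are
linked exactly when they cross an odd number of times. So disjoint geodesics are
unlinked, geodesics crossing transversally at a regular point are linked, and at
a point over $\Sigma$ the order of directions decides. This proves (b). In (c)
the two lines are disjoint and issue from the same cusp, so they keep their
order.

Lifts of a single system are never linked, so its saddle connections do not
cross. Distinct ones are non-isotopic arcs in $Y\setminus\Sigma$, and there are
at most $-3\chi(Y\setminus\Sigma)\le9N_Y$ disjoint such arcs.
\end{proof}

\section{Evolution of crossing numbers under iteration}
\label{sec:evolution}

Let $a$ be a system of closed curves, let $b$ be any system, and put
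\[
u_k=i(f^ka,b),\qquad D=21N.
\]
When $b$ is the triangulation of~\cite{FT}, $u_k$ is the total crossing number
used there. A polynomial $\sum r_jz^j$ \emph{annihilates} a sequence
$(v_k)_{k\in\ZZ}$ if $\sum r_jv_{k+j}=0$ for all $k$. The monic annihilator of
least degree is the \emph{minimal polynomial}.

\begin{theorem}\label{thm:recurrence}
For every $f$ there is a monic integer polynomial $Q_f$, with degree at most
$D$, constant term $\pm1$, and all roots in $\lambda^{-1}\le|z|\le\lambda$, that
has the following properties.
\begin{enumerate}
\item[(a)] For any $a$ and $b$ there are at most $D^2$ real numbers, the
\emph{exceptional times}, such that on every real interval $I$ containing none
of them, $u_k$ agrees with a sequence $v$ annihilated by $Q_f$.
\item[(b)] Suppose that $a$ is a pants decomposition, that $b$ is a pants
decomposition or a triangulation, and that $\lambda>1$. If $I$ contains at least
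$D$ integers, then the minimal polynomial of $v$ vanishes at $\lambda$ or at
$\lambda^{-1}$.
\end{enumerate}
\end{theorem}

If $S$ is closed and $f$ is periodic, its order $m$ is at most
$4g+2$~\cite[Theorem~7.5]{FM}, and we take $Q_f=z^m-1$. From now on we exclude
this case, so that every piece has a point of $\Sigma$. We cannot simplify
matters by passing to a power of $f$ that fixes all pieces and prongs, since the
exponent needed is not bounded by a polynomial in $N$. We keep the periods
separate instead, by putting
\[
\Pi(z)=\prod\bigl(z^{m(p)}-1\bigr),
\]
with one factor for each orbit in $\Sigma$. Its degree is at most $6N$ by
Lemma~\ref{lem:periods}. Call a sequence on $I\cap\ZZ$ \emph{elementary} if it
extends to a sequence annihilated by $\Pi^2$. Linear combinations of elementary
sequences are elementary, and so is any sequence that is affine on each residue
class modulo some $m(p)$.

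We now follow each term of \eqref{eq:split} for $\alpha=f^ka$ and $\beta=b$,
noting that $\alpha_*=\varphi^ka_*$. The exceptional times are defined along the
way, and $I$ always denotes an interval avoiding all of them.

\subsection{Crossing rules for reducing curves and periodic pieces}

A component of $a$ or $b$ that belongs to $C$ contributes to $u_k$ a sequence of
period $m(p)$, where $p$ is either of its sides. This is elementary, so we
delete such components. The part of $i(\varphi^ka_*,b_*)$ in a periodic cycle is
elementary too, as it has period $m(p)$ for any puncture $p$ of the cycle.

\subsection{Crossing rules for pseudo-Anosov pieces}
\label{sec:pa}

Let $s$ and $s'$ be saddle connections of $a_*$ and $b_*$ in a pseudo-Anosov
cycle $Y$, with vectors $(x,y)$ and $(x',y')$, where $x,x'>0$. As
in~\cite{MSTY}, we compare their slopes under iteration. The determinant of the
vectors of $\varphi^ks$ and $s'$ is
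\[
J_{ss'}(k)=\lambda_Y^{k}\,xy'-\lambda_Y^{-k}\,yx'.
\]
As a function of real $k$ this has at most one zero, which we declare
exceptional. By Lemma~\ref{lem:flat}(a), all the cycles together give at most
$81N^2$ such times. On $I$ each $J_{ss'}$ has a constant sign
$\varepsilon_{ss'}$, and \eqref{eq:flat} applies.

\begin{lemma}\label{lem:order}
Let $m=m(p)$ and $k,k+m\in I$. The lift of $\varphi^m$ that fixes $\tilde p$ and
its quadrants carries the directions of $\varphi^ka_*$ at $\tilde p$ to those of
$\varphi^{k+m}a_*$ without changing their order, either among themselves or
relative to the directions of $b_*$.
\end{lemma}

\begin{proof}
Each direction stays in its quadrant, and its slope is multiplied by
$\lambda_Y^{-2m}$. If a direction of $\varphi^ks$ reached or passed one of $s'$,
then $J_{ss'}$ would vanish in $[k,k+m]$.
\end{proof}

It follows that the term $c_p$ in \eqref{eq:flat} has period $m(p)$ on $I$. The
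remaining terms are homological.

\begin{lemma}\label{lem:homology}
There is a monic integer polynomial $Q_Y$, depending only on $\varphi|_Y$, with
degree at most $9N_Y$, constant term $\pm1$, all roots in
$\lambda_Y^{-1}\le|z|\le\lambda_Y$, and simple roots at $\lambda_Y^{\pm1}$, such
that on $I$
\begin{equation}\label{eq:homology}
\cross(\varphi^ks,s')=\frac{\varepsilon_{ss'}J_{ss'}(k)}{\area(Y)}+r_k+e_k .
\end{equation}
Here $e$ is elementary, and $r$ is annihilated by
$Q_Y(z)/\bigl((z-\lambda_Y)(z-\lambda_Y^{-1})\bigr)$.
\end{lemma}

\begin{proof}
Fill in the punctures of $Y$, and let $\hat Y$ be the double cover, branched at
points with an odd number of horizontal prongs, that orients the horizontal
foliation. It may be disconnected. It carries closed forms $dx$ and $dy$ that
change sign under the deck involution $\iota$. The map $\varphi$ has a lift
$\Phi$ that commutes with $\iota$ and multiplies these forms by $\lambda_Y$ and
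$\lambda_Y^{-1}$.

Replace each point over $\Sigma$ by its circle of directions, obtaining a
compact surface $Z$. Let $A_h$ and $A_v$ be the sets of horizontal and vertical
directions in $\partial Z$. They are disjoint, so there is a $\Phi$-invariant
intersection pairing between $H_1(Z,A_h;\RR)$ and $H_1(Z,A_v;\RR)$. Let $V$ and
$V'$ be the subspaces on which $\iota=-1$, and let $Q_Y$ be the characteristic
polynomial of $\Phi$ on $V$. Since $\Phi$ is an automorphism of a lattice in
$V$, this is an integer polynomial with constant term $\pm1$. Since $\iota$ acts
freely on $Z$, the dimension of $V$ is $-\chi(Y\setminus\Sigma)$ plus the number
of horizontal prongs of $Y$. This is at most $9N_Y$.

Orient both lifts of $s$ so that $dx>0$. Extend each end straight across an
external collar of $\partial Z$ to the horizontal direction bounding its
quadrant. The sum of the two paths is a class $[s]\in V$, and
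$[\varphi s]=\Phi[s]$. Define $[s']\in V'$ in the same way with vertical
directions. Every interior crossing of $\varphi^ks$ with $s'$ lifts to two
crossings of sign $\varepsilon_{ss'}$. Two ends cross in the collar exactly when
they lie in the same quadrant and that of $\varphi^ks$ is the steeper, and the
sign is then determined by the quadrant. Now $\Phi^{m(p)}$ fixes every quadrant
over $p$, because it preserves the signs of $dx$ and $dy$. By
Lemma~\ref{lem:order}, the signed number of collar crossings over $p$ has period
$m(p)$ on $I$. Hence
\begin{equation}\label{eq:pairing}
\cross(\varphi^ks,s')=\tfrac12\varepsilon_{ss'}\langle\Phi^k[s],[s']\rangle+e_k
\end{equation}
with $e$ elementary. The pairing on the right is annihilated by $Q_Y$.

It remains to identify the spectrum. The natural maps from $H_1(Z)$ to
$H_1(Z,A_h)$, $H_1(Z,A_v)$ and $H_1(\hat Y)$ respect the pairings and the
integrals of $dx$ and $dy$. Their kernels and cokernels come from permuted
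boundary circles and boundary points, so $\Phi$ has finite order on them.
Generalized eigenspaces for eigenvalues off the unit circle can therefore be
computed in $H_1(\hat Y)$.

For a pseudo-Anosov map of a closed connected surface that preserves oriented
foliations, the stretch factor is the spectral radius on $H^1$ and is a simple
eigenvalue~\cite[Theorem~5.3]{McMullen}. Apply this to a power of $\Phi$
preserving each component of $\hat Y$, and to its inverse. All eigenvalues then
lie in the stated annulus, and a generalized eigenvector for $\lambda_Y$ in
$H^1(\hat Y)$ is a combination of the restrictions of $dx$ to the components. On
these restrictions $\Phi$ acts as $\lambda_Y$ times a permutation, and $\Phi$
and $\iota$ together act transitively on the components. So the only such vectors
with $\iota=-1$ are the multiples of $dx$. The same holds for $\lambda_Y^{-1}$
and $dy$.

Thus $\lambda_Y^{\pm1}$ are simple eigenvalues on $V$ and $V'$, and their
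eigenlines span the plane Poincar\'e dual to $dx$ and $dy$. On that plane
\[
\langle\gamma,\gamma'\rangle=\frac{1}{\area(\hat Y)}
\left(\int_\gamma dx\int_{\gamma'}dy-\int_\gamma dy\int_{\gamma'}dx\right).
\]
By invariance, the other generalized eigenspaces pair trivially with this plane,
and $dx$ and $dy$ integrate to zero on them. The integrals over $[s]$ and $[s']$
are $(2x,2y)$ and $(2x',2y')$, and $\area(\hat Y)=2\area(Y)$. So the plane
contributes $2J_{ss'}(k)/\area(Y)$ to the pairing in \eqref{eq:pairing}, which
gives \eqref{eq:homology}.
\end{proof}

\subsection{Crossing rules for twists}
\label{sec:twist}

Fix $c\in C$ and a wall $\tilde c$. Let $q$ be the least positive integer for
which $f^q$ preserves $c$ and each of its sides. The periods $m_\pm$ of the two
sides are multiples of $q$. Let $F$ be a lift of $f^q$ preserving $\tilde c$. It
preserves the orders on $W_\pm$ and commutes with $T$, so it has translation
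numbers
\[
\theta_\pm=\lim_{l\to\infty}d(F^lw,w)/l,\qquad w\in W_\pm .
\]

\emph{The number $\theta_\pm$ is rational, with denominator exactly $m_\pm/q$.}
On a pseudo-Anosov side, let $F$ and $T$ shift the lifted horizontal prongs by
$j$ and $\nu$ places. Then $\theta_\pm=j/\nu$ by Lemma~\ref{lem:flat}(c), and
$m_\pm/q$ is the order of $j$ modulo $\nu$. On a periodic side, $F^l$ acts on
the gates as a power of $T$ exactly when $\varphi^{ql}$ is the identity on the
piece. In that case $l\theta_\pm$ is an integer. Conversely, if $l\theta_\pm=j$
is an integer, then $T^{-j}F^l$ acts on $W_\pm$ with finite order and preserves
a linear order, so it acts trivially.

Fix a residue $r$ modulo $q$. For $k=r+lq$, the strand pairs of $f^ka$ and $b$
on $c$ are represented by $(F^l\tilde\alpha,\tilde\beta)$, where
$(\tilde\alpha,\tilde\beta)$ runs over representatives for $k=r$. Each strand
pair thus gives sequences $d_\pm(k)$ and $t(k)$, defined for $k\equiv r$. They
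satisfy
\begin{equation}\label{eq:advance}
d_\pm(k+m_\pm)=d_\pm(k)+\theta_\pm m_\pm/q
\qquad\text{when } k,\,k+m_\pm\in I .
\end{equation}
Indeed, on a periodic side $F^{m_\pm/q}$ acts as $T^{\theta_\pm m_\pm/q}$. On a
pseudo-Anosov side it differs from this power of $T$ by the lift in
Lemma~\ref{lem:order}, which leaves $d_\pm$ unchanged by
Lemma~\ref{lem:flat}(c). Note also that $d_\pm(k)\notin\ZZ$ on a pseudo-Anosov
side for $k\in I$, since equal gates would give parallel saddle connections.
There are now two cases.

\emph{Case 1: $\theta_+=\theta_-$.} The denominators agree, so $m_+=m_-$. By
\eqref{eq:advance}, each $t(k)$ has this period on $I$. At least one side is
pseudo-Anosov, since otherwise a power of $f$ would be trivial on both pieces
and have no twist about $c$. So $d_+$ and $d_-$ are not both integers.

\emph{Case 2: $\theta_+\ne\theta_-$.} There may be very many strand pairs, but
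their twists all change sign at nearly the same time. Let $t_0$ be the twist of
one of them at $k=r$, and put $\ell(k)=t_0+(\theta_+-\theta_-)(k-r)/q$. We claim
that every strand pair satisfies
\begin{equation}\label{eq:four}
|t(k)-\ell(k)|\le4\qquad\text{for all } k\equiv r \pmod q .
\end{equation}
An order-preserving map $G$ that commutes with $T$ and has translation number
$\theta$ satisfies $T^{\lceil\theta\rceil-1}w<Gw<T^{\lfloor\theta\rfloor+1}w$,
since iterating either opposite inequality contradicts the value of $\theta$.
Taking $G=F^l$ shows that $d_\pm(r+lq)-d_\pm(r)$ is within $1$ of $l\theta_\pm$.
So the chosen pair has $|t-\ell|\le2$. At a fixed time, any other strand of
$f^ka$ has a lift lying between the chosen lift and its image under $T$. These
lifts are disjoint, so using the other strand raises both $d_+$ and $d_-$ by an
amount in $[0,1]$, and changes $t$ by at most $1$. Changing the strand of $b$
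likewise changes $t$ by at most $1$. This proves \eqref{eq:four}.

In Case~2 we declare exceptional the real zero of $\ell$, and all integers
$k\equiv r$ with $|\ell(k)|\le4$. Then each $t(k)$ has a constant non-zero sign
on $I$. Since $|\theta_+-\theta_-|\ge q^2/(m_+m_-)$, we have added at most
\[
8m_+m_-/q^2+2\le10\,m_+m_-/q^2
\]
times. There are $q$ residues and at most $q$ curves in the orbit of $c$, so the
orbit accounts for at most $10m_+m_-$. Different orbits of curves have their
sides in different orbits of $\Sigma$. By Lemma~\ref{lem:periods}, the total is
at most $10(6N)^2=360N^2$.

In both cases the hypothesis of Lemma~\ref{lem:split} holds for $k\in I$. In
both cases, too, $|t(k)|$ is elementary when extended by zero to the other
residues. In Case~1 it has period $m_+$. In Case~2 it is a fixed sign times
$d_+-d_-$, and $d_\pm$ is affine on residue classes modulo $m_\pm$ by
\eqref{eq:advance}.

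Finally we treat $\Omega$. For $k\in I$, parallel pairs occur only in periodic
pieces. In a piece whose punctures have period $m$, the map $f^m$ matches the
parallel pairs at time $k$ with those at time $k+m$. If both times are in $I$,
the twist at each end keeps its sign. This holds by construction in Case~2, and
in Case~1 because $m=m_+=m_-$. So the contribution of the piece to $\Omega$ has
period $m$ on $I$, and $\Omega$ is elementary.

\subsection{Crossing rules for an arbitrary braid}

We can now prove Theorem~\ref{thm:recurrence}. Put $Q_f=\Pi^2\prod_YQ_Y$, with
the product over pseudo-Anosov cycles. Its degree is at most $12N+9N=D$, and
there are at most $81N^2+360N^2=D^2$ exceptional times. On $I$, every term of
\eqref{eq:split} extends to a sequence annihilated by $Q_f$. Taking $v$ to be
the sum of these extensions proves (a).

For (b), note that $D$ consecutive values determine $v$. Expand it as a sum of
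polynomials in $k$ times exponentials. By \eqref{eq:homology}, the terms with
bases $\lambda$ and $\lambda^{-1}$ are
\begin{equation}\label{eq:top}
A\lambda^k+B\lambda^{-k}=\sum_{Y:\,\lambda_Y=\lambda}\ \sum_{s,s'}
\frac{\mu(s)\mu'(s')\,\varepsilon_{ss'}J_{ss'}(k)}{\area(Y)} .
\end{equation}
A pseudo-Anosov piece is contained neither in a pair of pants nor in a triangle,
so both $a_*$ and $b_*$ meet it and the sum is not empty. Every summand is
positive for $k\in I$. Hence $A$ and $B$ are not both zero, and (b) follows.

\subsection{Crossing rules for a pseudo-Anosov braid}

When $f$ itself is pseudo-Anosov, the exceptional times can be located. We need
this only for the foliations. The statement is a variant of the bounded slope
lemma of~\cite{MSTY}, and we give a direct proof.

\begin{proposition}\label{prop:last}
Let $f$ be pseudo-Anosov. Suppose that some component of one of $a$ and $b$ has
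zero intersection number with the other system. Then every exceptional time lies
in $[-288N^2,288N^2]$.
\end{proposition}

\begin{proof}
In this proof slopes are taken in absolute value. Consider a flat triangle
bounded by saddle connections. At a vertex $p$, choose a multiple $m$ of $m(p)$
with $6N\le m\le12N$, and put $\Lambda=\lambda^m$. Penner's bound
$\log\lambda\ge(\log2)/(12g-12+4n)$~\cite{Penner} gives $\Lambda\ge2$. The map
$\varphi^m$ acts on each quadrant at $p$ by
$M=\operatorname{diag}(\Lambda,\Lambda^{-1})$. So if $e$ is the vector of a side
at $p$, then $M^{\pm1}e$ is also the vector of a saddle connection from $p$. If
it points into the triangle, it must end beyond the opposite side.

Suppose two sides lie in one quadrant at $p$, and their slopes differ by a
factor greater than $\Lambda^2$. Let $e$ be the one with the smaller value of
$|xy|$, and call this value $\kappa$. One of $M^{\pm1}e$ points into the
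triangle, and it ends on the hyperbola $|xy|=\kappa$. The opposite side lies in
the convex region $|xy|\ge\kappa$ of the quadrant, a contradiction. So the factor
is at most $\Lambda^2$.

Rescale and reflect the axes so that the bounding rectangle of the triangle is
the unit square, with a vertex at $(0,0)$. We claim that all three slopes lie in
$[\lambda^{-24N},\lambda^{24N}]$. If $(1,1)$ is a vertex, each other side shares
a quadrant with the diagonal, and the claim follows. Otherwise the remaining
vertices are $(1,y)$ and $(x,1)$ with $0<x,y<1$. The two sides at the origin
share a quadrant and have slopes $y<1<1/x$, so the claim holds for them. Apply
$M^{-1}$ to the third side at $(x,1)$. The image points into the triangle, and so
ends below the side from $(0,0)$ to $(1,y)$. Thus
$1-\Lambda(1-y)<x+(1-x)/\Lambda$, which gives
\[
\frac{1-y}{1-x}>\frac{1-\Lambda^{-1}}{\Lambda}\ge\Lambda^{-2}.
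\]
The same argument at $(1,y)$, with the axes exchanged, gives the upper bound.

The saddle connections of a system extend to a triangulation by saddle
connections~\cite{MS}, with at most $6N$ triangles. Their slopes therefore differ
by a factor of at most $(\lambda^{48N})^{6N}=\lambda^{288N^2}$. By hypothesis,
$a$ and $b$ lie in two systems with a common component, so the slopes of $s$ and
$s'$ differ by a factor of at most $\lambda^{576N^2}$. At a zero of $J_{ss'}$
their ratio is $\lambda^{2k}$.
\end{proof}

\section{Illustrations using simple braids}
\label{sec:examples}

Finn and Thiffeault tabulate the total crossings of a vertical circle under the
cylinder braid $\sigma_1\sigma_3\sigma_2^{-1}\sigma_4^{-1}$~\cite[Table~1]{FT}.
With the initial value included, their sequence begins
\[
2,\quad24,\quad154,\quad912,\quad5330,\quad31080,\quad181162 .
\]
These terms satisfy $u_{k+2}=6u_{k+1}-u_k+12$, which corresponds to the
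polynomial $(z-1)(z^2-6z+1)$. Its largest root is $(1+\sqrt2)^2$, the known
stretch factor. The estimate $\log(u_{k+1}/u_k)$ is still in error by about
$8\times10^{-5}$ at the last of these terms.

The second example shows why one cannot simply wait for the final recurrence to
set in. Place four punctures at equal intervals on a horizontal circle of the
torus, and let $P$ consist of the four vertical circles between them. Let $T_1$
and $T_3$ be the Dehn twists $\sigma_1^2$ and $\sigma_3^2$. Let $R$ be the braid
that moves every puncture halfway around the torus. As a mapping class $R$ has
order two, preserves $P$, and conjugates $T_1$ to $T_3$. For an integer $M\ge1$
put
\[
f=R\,T_1^{1-M}T_3^{M},\qquad\text{so that}\qquad f^2=T_1T_3 .
\]
Take $a=b=P$. The formula $i(T_c^jv,v)=|j|\,i(c,v)^2$ for the twist $T_c$ about
a curve $c$~\cite[Proposition~3.2]{FM} gives
\[
u_{2j}=8|j|,\qquad u_{2j+1}=4|j+1-M|+4|j+M| .
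\]
The odd terms are constant from $k=1$ to $k=2M-1$, and only then begin to grow.
So the last exceptional time can be proportional to the word length, and
Proposition~\ref{prop:last} has no analogue for reducible braids. Nevertheless,
on each side of $k=2M-1$ the terms with $k\ge0$ obey the recurrence
$(z^2-1)^2$, which correctly indicates zero entropy.

\section{Calculating topological entropies from crossing numbers}
\label{sec:entropy}

Let $a$ be a pants decomposition and $b$ a pants decomposition or a
triangulation. We do not know where the exceptional times are, so we divide the
sequence into blocks and let the blocks vote. Comer, Kaltofen and
Pernet~\cite{CKP} use this device for recurrences with corrupted terms. Here
different good blocks can have different minimal polynomials, so the vote is
taken on individual roots.

Put $K=2D(2D^2+1)$. Given $u_0,\ldots,u_{K-1}$, proceed as follows.
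\begin{enumerate}
\item Divide the terms into $2D^2+1$ consecutive blocks of length $2D$.
\item For the block starting at $u_k$, form the vectors
$U_j=(u_{k+j},\ldots,u_{k+j+D-1})$ for $0\le j\le D$. Find the relation
$r_0U_0+\cdots+r_dU_d=0$ with $r_d=1$ and $d$ least, and put
$R(z)=\sum r_jz^j$.
\item Let $\Psi$ be the product, over all blocks, of the squarefree parts of
$(z-1)\,R(z)\,z^dR(1/z)$.
\item Return the monic squarefree part $G$ of
$\gcd\bigl(\Psi,\Psi',\ldots,\Psi^{(D^2)}\bigr)$.
\end{enumerate}

\begin{proposition}\label{prop:vote}
The polynomial $G$ has integer coefficients and degree at most $2D+1$. It
vanishes at $\lambda$ and has no root of larger modulus.
\end{proposition}

\begin{proof}
Call a block good if the real interval that it spans contains no exceptional
time. At most $D^2$ blocks are bad, so at least $D^2+1$ are good. On a good block
$u$ agrees with a sequence $v$ annihilated by $Q_f$. A relation among the $U_j$
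says that the sequence $k\mapsto\sum r_jv_{k+j}$ has $D$ consecutive zeros. This
sequence is also annihilated by $Q_f$, so it vanishes identically. Hence $R$ is
the minimal polynomial of $v$, and it divides $Q_f$.

The roots of $G$ are the roots of $\Psi$ of multiplicity at least $D^2+1$, that
is, those supplied by at least $D^2+1$ blocks. Each is supplied by some good
block, so it is $1$, a root of $Q_f$, or the reciprocal of such a root. There are
at most $2D+1$ of these numbers, and all are algebraic integers of modulus at
most $\lambda$. Finally, every good block supplies $\lambda$. This follows from
Theorem~\ref{thm:recurrence}(b) if $\lambda>1$, and from the factor $z-1$ if
$\lambda=1$.
\end{proof}

This already makes the method of~\cite{FT} exact, with a stopping rule that does
not depend on the braid. One starts from the $n$ vertical circles between the
punctures, which in the coordinates of~\cite{FT} have $x_i=y_i=1$ and $z_i=0$,
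applies the braid $K$ times, and records the total crossings. The cost is
$\poly(n)\,L^2$, since each of the $KL$ letters needs additions of integers with
$\poly(n)\,L$ bits.

To do better we must avoid applying the letters one at a time. Fix a pants
decomposition $P$ in which each curve borders two different pairs of pants. For
each curve of $P$, choose a dual curve that meets it twice and misses the others,
and take also the image of the dual under a Dehn twist about it. Let $\Delta$ be
the resulting set of $3(3g-3+n)$ curves. The \emph{$\Delta$-coordinates} of a
curve or measured foliation are its intersection numbers with the members of
$\Delta$, and they determine it~\cite{FLP}. We use the following result.

\begin{theorem}[Bell and Schleimer \cite{BSword}]\label{thm:BS}
The intersection number of two curves, given by $\Delta$-coordinates with $B$
bits in all, can be computed in $\poly(N)\,B\log^2B$ steps on a multitape Turing
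machine.
\end{theorem}

Following~\cite{BSword,Dynnikov}, we represent $f$ by the matrix $\Delta(f)$
with entries $i(\delta,f\delta')$, for $\delta,\delta'\in\Delta$. Our only
requirement on the generators is that their matrices be computable in time
$\poly(N)$. On a fixed surface any finite generating set will do. On the torus we
take for $P$ the vertical circles, and for the duals the circles enclosing two
consecutive punctures. The images of the curves of $\Delta$ under $\sigma_i$,
$\rho_i$, $\tau_i$ and their inverses can be drawn with $\poly(n)$ segments, so
their matrices are found in polynomial time by removing bigons.

\medskip\noindent\emph{Proof of Theorem~\ref{thm:main}.}
The entries of $\Delta(f_1f_2)$ are $i(f_1^{-1}\delta,f_2\delta')$. The
coordinates of these two curves are a row of $\Delta(f_1)$ and a column of
$\Delta(f_2)$, so two matrices can be composed by $O(N^2)$ applications of
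Theorem~\ref{thm:BS}.

The curves of $\Delta$ cut $S$ into discs with at most one puncture, and two
simple arcs in such a disc need cross at most twice. Hence
$i(\alpha,\beta)\le2|\alpha||\beta|$, where $|\cdot|$ is the sum of the
coordinates. It follows that
$\|\Delta(f_1f_2)\|\le2\|\Delta(f_1)\|\,\|\Delta(f_2)\|$, where $\|\cdot\|$ is
the sum of the entries. So a word of length $l$ has a matrix with
$\poly(N)\,l$ bits.

As in~\cite{BSword}, halve the word and recurse. Each of the $O(\log L)$ levels
costs $\poly(N)\,L\log^2L$, so $\Delta(f)$ is found in $\poly(N)\,L\log^3L$
operations. A further $K=O(N^3)$ compositions give $\Delta(f^k)$ for all $k<K$.
Summing the entries indexed by $P\times P$ gives $u_k=i(f^kP,P)$.

Steps 1--4 involve $\poly(N)$ matrices and polynomials of size $\poly(N)$.
Fraction-free elimination and subresultants~\cite{GG} carry them out with
$\poly(N)$ arithmetic operations and integer gcds on numbers with $\poly(N)\,L$
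bits. With fast multiplication~\cite{HH} this costs $\poly(N)\,L\log^2L$.
Proposition~\ref{prop:vote} now gives the claim about $\lambda$.

Suppose that $f$ is pseudo-Anosov. Every $\delta\in\Delta$ misses some curve of
$P$, since $P$ has at least two curves. By Proposition~\ref{prop:last}, the
sequence $i(f^kP,\delta)$ has no exceptional time from $k_0=288N^2+1$ onwards.
Step~2, applied to the block starting at $k_0$, gives its minimal polynomial. On
this interval $\varepsilon_{ss'}$ is the sign of $y'$, so by \eqref{eq:top} the
coefficient of $\lambda^k$ is
\[
A_\delta=\frac{1}{\area(S)}\Bigl(\sum_s\mu(s)\,x\Bigr)
\Bigl(\sum_{s'}\mu'(s')\,|y'|\Bigr).
\]
The last factor is the total vertical variation of the flat geodesic
representing $\delta$. This is the intersection number of $\delta$ with the
horizontal, or unstable, foliation. The other factors are positive and
independent of $\delta$.

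Let $R_*$ be the least common multiple of these minimal polynomials. It divides
$Q_f$, so $\lambda$ is a simple root. Write $R_*(z)/(z-\lambda)=\sum b_jz^j$,
where the $b_j$ are explicit integer polynomials in $\lambda$. Then
\[
\sum_jb_j\,i(f^{k_0+j}P,\delta)=R_*'(\lambda)\,\lambda^{k_0}A_\delta .
\]
These numbers are the $\Delta$-coordinates of the unstable foliation, up to a
common non-zero factor, and they are obtained within the same time bound. The
stable foliation is found in the same way from $f^{-1}$.
\hfill$\square$\medskip

The output is easy to use. A Sturm sequence for $G$ decides whether the entropy
is zero. Fast root approximation~\cite{Pan} and a fast logarithm~\cite{Brent}
give $B$ binary digits of the entropy in time polynomial in $N$ and quasi-linear
in $L+B$.

\section{Discussion}
\label{sec:discussion}

We have shown that the entropy of any braid is determined by $O(n^3)$ crossing
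numbers, and can be computed exactly in time quasi-linear in the word length. No
limit is taken, so a small spectral gap does no harm. The pieces of a reducible
braid never have to be found, because the positivity in \eqref{eq:top} ensures
that the most strongly stretched piece shows in every good block. The
quasi-linear bound depends on Theorem~\ref{thm:BS}, which we quote from a
preprint. Theorem~\ref{thm:recurrence}, Proposition~\ref{prop:vote} and the
quadratic version of the algorithm are independent of it.

The algorithm has not been implemented, and its constants are far too large for
the stated $K$ to be used in practice. Our bound on the number of iterations is
cubic in $n$ for an arbitrary braid. If the braid is known to be pseudo-Anosov, a
single block suffices by Proposition~\ref{prop:last}, and the bound falls to
$288n^2+42n$, of the same order as in~\cite{MSTY}. We do not know whether a
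quadratic number of iterations is always enough. The method also does not decide
whether a braid of positive entropy is pseudo-Anosov, and it would be
interesting to know whether that, too, can be done in quasi-linear time.

\end{document}
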